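\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,times}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\def\R{{\mathbb R}}
\def\Z{{\mathbb Z}}
\def\bu{{\mathbf u}}
\def\bd{{\mathbf d}}
\def\bm{{\mathbf m}}
\def\be{{\mathbf e}}
\def\cB{{\cal B}}
\def\cD{{\cal D}}
\def\cN{{\cal N}}
\def\cQ{{\cal Q}}
\def\cS{{\cal S}}
\def\cY{{\cal Y}}
\def\sE{{\mathsf E}}
\def\la{\langle}
\def\ra{\rangle}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\title{THE SHARP SOBOLEV THRESHOLD\\ FOR A DYNAMICAL EULER'S ELASTICA}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine the Sobolev spaces in which the equation of motion of a closed
inextensible elastic wire in three dimensions is locally well-posed.
Burchard and Thomas proved well-posedness when the unit tangent and its time
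derivative lie in $H^{r+2}\times H^r$ with $r\ge1/2$, and pointed to the energy
space $r=-1$ as the natural goal. The exact range turns out to be $r\ge0$.
Below it, uniqueness fails: a round circle, launched with an explicit velocity
which lies in the spaces with every $r<0$, has three different motions.
Each conserves energy and is a strong limit of smooth solutions.
The cause is a chain of inverted pendula in frequency space, along which a
loss of symmetry arrives from infinite frequency in arbitrarily short time.
\end{abstract}

\section{Introduction}

\subsection{Statement of the results}

The unit tangent $\bu(s,t)\in\R^3$ of a closed inextensible wire of length
$2\pi$, moving under its bending energy, satisfies
\begin{equation}\label{EL}
\bu_{tt}=(-\bu_{ss}+\lambda\bu)_{ss},\qquad |\bu|=1,\qquad
(\bu,\bu_t)|_{t=0}=(\bu_0,\bu_1).
\end{equation}
Here $s\in\R/2\pi\Z$ is arc length, and the tension $\lambda(s,t)$ is a
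Lagrange multiplier. The data are {\em admissible} if $|\bu_0|=1$,
$\bu_0\cdot\bu_1=0$, and both have mean zero, so that the wire is closed.
We write $\|\cdot\|_r$ for the norm of $H^r$, $\|\cdot\|$ for that of
$L^2(ds/2\pi)$, and $\la\cdot,\cdot\ra$ for the real inner product.
Smooth solutions conserve the energy
$\frac12\|\partial_s^{-1}\bu_t\|^2+\frac12\|\bu_s\|^2$.

Burchard and Thomas \cite{BT} proved that Eq.~\eqref{EL} is locally well-posed
in $H^{r+2}\times H^r$ for $r\ge1/2$, and for $r\ge0$ if the motion is planar.
For $0\le r<1/2$ in three dimensions they obtained existence alone.
They observed that a local theory for $r=-1$ would give global solutions.
We first close the gap between the planar and the spatial case.

\begin{theorem}\label{thm:well}
Let $r\ge0$. For admissible data in $H^{r+2}\times H^r$ there are a time $T>0$,
depending on their norm, and a solution of Eq.~\eqref{EL} with
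$(\bu,\bu_t)\in C([0,T];H^{r+2}\times H^r)$, which depends continuously on the
data. It is unique among all solutions with
$(\bu,\bu_t)\in C([0,T];H^2\times L^2)$ and $\lambda\in L^1([0,T];L^2)$.
\end{theorem}

Our main result is that this range cannot be enlarged. For $r\ge -1$ we allow
tensions $\lambda=\lambda_0+\partial_t\lambda_1$ with $\lambda_0\in C_tH^{-1}$
and $\lambda_1\in C_tH^1$. Eq.~\eqref{EL} is then understood in distributions,
with
\begin{equation}\label{product}
\lambda\bu=\lambda_0\bu+\partial_t(\lambda_1\bu)-\lambda_1\bu_t .
\end{equation}

\begin{theorem}\label{thm:ill}
There are $T>0$ and a real $v\in\bigcap_{r<0}H^r$ such that
\[
\bu_0=(\cos s,\sin s,0),\qquad \bu_1=v(s)\,(-\sin s,\cos s,0)
\]
are admissible data for three planar solutions of Eq.~\eqref{EL} on $[0,T]$,
no two of which agree on any interval $[0,\tau]$. Each of them conserves energy,
and is the limit of a sequence of smooth closed solutions in
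$C([0,T];H^{r+2}\times H^r)$ for all $r<0$.
\end{theorem}

Thus the Cauchy problem is locally well-posed if and only if $r\ge0$.
The negative statement does not depend on how weak solutions are defined:
for $r<0$, the solution map on smooth data has no continuous extension.
In particular, global existence cannot be obtained from well-posedness in the
energy space. We do not decide whether smooth solutions exist for all time.

\subsection{Related geometrical and physical problems}

Koiso proved short-time existence for the same model in $\R^3$ and in
Riemannian manifolds \cite{K1,K2}. If rotational inertia is included, the
equation becomes a semilinear wave equation. Caflisch and Maddocks \cite{CM}
solved it globally in the plane, and Koiso and Sugimoto \cite{KS} treated
higher dimensions. For a closed string without bending stiffness, see Iguchi
and Takayama \cite{IT}. We know of no earlier improvement of the range in
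\cite{BT}, and of no ill-posedness result for Eq.~\eqref{EL}.

Non-unique weak solutions of periodic dispersive equations have been
constructed by Christ \cite{Ch} and, more recently, in \cite{GMPR}. Those
solutions emerge from zero data, whereas ours conserve energy and are strong
limits of exact smooth solutions. The idea that lacunary data can transmit a
choice from infinite frequency downwards comes from work of Palasek \cite{P}
and Coiculescu and Palasek \cite{CP} on the Navier--Stokes equations; see also
\cite{CDP,HQSZ}. Ghisi and Gobbino \cite{GG} use a chain of unstable modes,
running towards high frequencies, to obtain forced blow-up for Kirchhoff
equations.

Several of our tools are standard. We remove non-resonant terms as in the
normal form method \cite{Sh}. That moduli of Fourier coefficients behave better
than their phases was exploited by Takaoka and Tsutsumi \cite{TT} and by Guo and
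Oh \cite{GO}. We also use Zygmund's $L^4$ inequality \cite{Zy}, and
Lemma~\ref{lem:W} is in the spirit of the relative energy method \cite{Da}.

\subsection{Description of the proof}

Theorem~\ref{thm:well} requires only a new uniqueness argument. We estimate the
difference of two solutions in the energy norm, in Cartesian coordinates, so the
monodromy which causes the restriction $r\ge1/2$ in \cite{BT} never appears.
The one term that cannot be bounded directly is a time derivative.

The velocity in Theorem~\ref{thm:ill} is symmetric under a reflection. It contains
pairs of standing waves with frequencies $N_k$ and $N_k+j_k$, where
$N_{k+1}\asymp N_k^2$. As the circle deforms, the relative position $\psi_k$ of the
two waves obeys, in a rescaled time $x$,
\[
\psi_k''=c_k^2\,x\sin\psi_k .
\]
Symmetric motion corresponds to the unstable equilibrium $\psi_k=0$. Since
gravity increases with $x$, a pendulum that has fallen stays on the side to which
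it fell. We tune the beat of pair $k+1$ to the oscillating tension of pair $k$.
A fallen pendulum then pushes the one below it, with a force of relative size
about $N_{k+1}^{-2}$ and of fixed sign. The times needed to amplify these pushes
are summable.

Sections~\ref{sec:var}--\ref{sec:chain} derive the pendulum equations, with errors
that are small negative powers of $N_k$. These errors are much larger than the
push. The push is therefore computed separately, in Section~\ref{sec:comp}, from an
exact identity which is quadratic in the difference of two solutions.
Section~\ref{sec:proof} proves both theorems.

\section{A Change of Variables}\label{sec:var}

\subsection{Planar motion}

Until Section~\ref{sec:well} we consider smooth planar solutions
$\bu=e^{i\theta}$ for which $\theta-s$ has period $\pi$. Then
$\bu(s+\pi)=-\bu(s)$, so the curve is closed. All scalar functions have period
$\pi$, and their frequencies are even. Set
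\[
\kappa=\theta_s,\qquad L=-\partial_s^2+\kappa^2,\qquad B=2\kappa\partial_s+\kappa_s,
\]
so that $(f\bu)_{ss}=((-L+iB)f)\bu$. With $Z=\theta_t+i\kappa_s$ and
$\mu=\lambda+2\kappa^2$, the normal and tangential parts of Eq.~\eqref{EL} read
\begin{equation}\label{Zeq}
Z_t=iZ_{ss}+\cN,\qquad \cN=B\mu-4\kappa^2\kappa_s,\qquad L\mu=\Re Z^2+\kappa^4,
\end{equation}
where $\kappa=1+\partial_s^{-1}\Im Z$. Since $f\bu$ has mean zero,
$\la Lf,f\ra=\|(f\bu)_s\|^2\ge\|f\|^2$ for real $f$. Hence
$L^{-1}:H^{-1}\to H^1$ has norm at most $2$. The map $Z\mapsto\cN$ is smooth on
$H^m$ for integers $m\ge0$, and $\|\cN\|_m\le C(\|Z\|)(1+\|Z\|_m)$. Smooth data
therefore give smooth solutions, which persist as long as $\|Z\|$ is bounded.

The equation is invariant under the {\em reflection}
$\theta(s)\mapsto-\theta(-s)$. A solution is symmetric if $\theta$, and hence $Z$,
is odd. We write $\hat Z(n,t)=e^{-in^2t}z(n,t)$.

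A {\em variation} is a smooth solution of the linearized equation. We denote it by
$\varphi=\delta\theta$, $Y=\delta Z=\varphi_t+i\varphi_{ss}$, $y=\delta z$, and
\begin{equation}\label{nu}
\nu=\delta\lambda=L^{-1}\bigl(2\Re(ZY)+(4\kappa^3-2\kappa\mu)\varphi_s\bigr)-4\kappa\varphi_s .
\end{equation}

\subsection{A Wronskian identity}

\begin{lemma}\label{lem:W}
Let $\bu,\bu^\circ$ be two solutions, $D=\theta-\theta^\circ$, and
$\bd=\bu-\bu^\circ$. For a variation $\varphi$ of $\bu^\circ$, set
${\bf f}=-\partial_s^{-2}(i\varphi\bu^\circ)$ and
$W=\la\bd_t,{\bf f}\ra-\la\bd,{\bf f}_t\ra$. Then
\begin{equation}\label{Wdot}
\dot W=-\la\lambda-\lambda^\circ,\varphi\sin D\ra-\la\nu,1-\cos D\ra .
\end{equation}
Let $\phi$ be real, and suppose that at time $t_1$
\begin{equation}\label{terminal}
\varphi=0,\qquad\varphi_t=L^\circ\phi-B^\circ\rho,\qquad\mbox{where }\ \rho=-(L^\circ)^{-1}B^\circ\phi .
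\end{equation}
Then
\begin{equation}\label{Wend}
W(t_1)=-\la\sin D,\phi\ra+\la1-\cos D,\rho\ra .
\end{equation}
\end{lemma}

\begin{proof}
The fourth derivatives cancel in $\dot W$, leaving
\[
\dot W=-\la\lambda\bu-\lambda^\circ\bu^\circ,i\varphi\bu^\circ\ra
+\la\bd,(i\lambda^\circ\varphi+\nu)\bu^\circ\ra .
\]
Now use $\bd=(e^{iD}-1)\bu^\circ$. Eq.~\eqref{terminal} says that ${\bf f}=0$ and
${\bf f}_t=(\rho+i\phi)\bu^\circ$.
\end{proof}

\section{Estimates}\label{sec:est}

Fix $b=10^{-4}$ and $0<a\le b$. In this section $Z$ is a smooth solution on
$[0,T]$, $T\le1$, with $\|Z\|_{-a}\le R$. Constants depend only on $a$ and $R$, and
$I$ is any subinterval of $[0,T]$. The projection onto the frequencies $|n|\le M$
is denoted by $P_M$.

We say that a bound $\|X\|\lesssim A$ on $I$ holds {\em with variation} if also
$\|\delta X\|\lesssim A\cY$ for every variation, where $\cY=\sup_I\|Y\|_{-a}$.
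The expressions below are multilinear, with index sets that do not depend on the
solution. Their variations are estimated by the same argument, with one factor
at a time replaced by its variation.

\subsection{The resolvent}

Set $g_j=(1+j^2)^{-1}$ and $U=\kappa^2-1$. Two applications of the resolvent
identity give the Fourier matrix
\begin{equation}\label{kernel}
L^{-1}(j,j')=g_j\delta_{jj'}+g_jg_{j'}u(j,j'),\quad
u(j,j')=-\hat U(j-j')+(UL^{-1}U)(j,j').
\end{equation}
Since $\kappa$ is bounded in $H^{1-a}$ and $\kappa_t=\Re Z_s$ is bounded in
$H^{-1-a}$, the function $\kappa$ is bounded in $C^{1/4}_tL^2$. As $L^{-1}$ maps $L^1$ to
$L^\infty$, it follows that $u$ is bounded in $C^{1/4}_t\ell^\infty$. Both bounds
hold with variation. We record two consequences.
\begin{itemize}
\item The matrix $L^{-1}$ is absolutely summable, and maps functions with bounded
Fourier coefficients into $H^{5/4}$.
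\item Its {\em tail beyond $J$}, consisting of the entries with
$\max(|j|,|j'|)>J$, has sum $O(J^{-1})$. It maps such functions into $H^1$ with
norm $O(J^{-1/2})$.
\end{itemize}

\subsection{Slow variation}

\begin{lemma}\label{lem:osc}
Let $\Phi(t)$ be a multilinear sum in sequences $x_i(t)$, with values in $\ell^2$
or $\mathbb C$. Suppose that each term carries a factor $e^{i\omega t}$ whose
{\em phase} satisfies $|\omega|\ge\Omega\ge1$, and that the sum of the absolute
values has norm at most $\prod\|x_i\|$. Then
\[
\Bigl\|\int_I\Phi\,dt\Bigr\|\lesssim\Omega^{-1/5}\sum_i\|x_i\|_{C^{1/4}(I)}\prod_{l\ne i}\sup_I\|x_l\| .
\]
\end{lemma}

\begin{proof}
Freeze the $x_i$ on intervals of length $\tau=\Omega^{-4/5}$ and integrate the
exponentials. The two steps contribute $\tau^{1/4}$ and $(\tau\Omega)^{-1}$.
\end{proof}

Define $\mu_K$ and $\cN_K$ by replacing $Z^2$ with $(P_KZ)^2$ in Eq.~\eqref{Zeq}, and
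set $F_K=(P_{2K}Z)^2-(P_KZ)^2$. Then $\|\mu_K\|_{5/4}+\|\cN_K\|_{-a}\lesssim K^{2a}$.

\begin{lemma}\label{lem:slow}
For $M,K\ge1$ the following bounds hold with variation:
\begin{align}
\|P_M(z(t)-z(t'))\|&\lesssim M^{3a}|t-t'|^{1-20a},\label{slow}\\
\Bigl\|\int_Ie^{-it\partial_s^2}P_M(\cN-\cN_K)\,dt\Bigr\|&\lesssim K^{-1/10}\qquad(K\ge8M),\label{Ntail}\\
\Bigl|\int_I\la\mu-\mu_K,\phi\ra\,dt\Bigr|&\lesssim K^{-1/10}\|\phi\|_{C^{1/4}_tL^2}.\label{mutail}
\end{align}
\end{lemma}

\begin{proof}
Let $[z]$ be the best constant in Eq.~\eqref{slow}. It is finite because $Z$ is smooth.
In $\cN_{2K}-\cN_K=BL^{-1}\Re F_K$, the tail of $L^{-1}$ beyond $K^{1/4}$ contributes
$O(K^{3a-1/8})$ to the integral in Eq.~\eqref{Ntail}. In the other terms, let $n$ be
the output frequency, $n_1,n_2$ the frequencies in $F_K$, and $n_3$ that of
$\kappa$. Then $|n_3|\le M+K^{1/4}\le K/2$, so the phase
$n^2\pm n_3^2\pm(n_1^2+n_2^2)$ has modulus at least $K^2/2$. By
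Lemma~\ref{lem:osc} these terms contribute $O(K^{5a-2/5}(1+[z]))$.
Summing over $K,2K,\dots$ gives Eq.~\eqref{Ntail} with an extra factor $1+[z]$.
The same argument, with the phase $n_1^2+n_2^2$, gives Eq.~\eqref{mutail} with that factor.

Now let $\tau=|t-t'|$ and $K=AM\tau^{-10}$, where $A\ge8$. The left side of
Eq.~\eqref{slow} is at most $C\tau M^aK^{2a}+CK^{-1/10}(1+[z])$. Hence
$[z]\le CA^{2a}+CA^{-1/10}(1+[z])$, and a large $A$ gives $[z]\lesssim1$.
In the same way $[y]\le C_A\cY+CA^{-1/10}[y]$.
\end{proof}

\subsection{The resonant part of the nonlinearity}

\begin{lemma}\label{lem:res}
Let $M$ be large, $J=M^{1/4}$, and $V=P_J(\mu_{64M}-4\kappa^2)$. For
$M/8\le|n|\le8M$,
\begin{equation}\label{res}
\dot z(n)=\frac i2e^{in^2t}\Bigl(-\widehat{VZ}(n)+\sum L^{-1}(j,j')\hat Z(n')\hat Z(m')\overline{\hat Z(m)}\Bigr)+{\cal E}(n).
\end{equation}
Here $j=n+m$ and $j'=n'+m'$, and the sum runs over $n'-m'=n-m$ with $|j|,|j'|\le J$.
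The error satisfies $\|\int_I{\cal E}\,dt\|\lesssim M^{-1/10}$, with variation.
\end{lemma}

\begin{proof}
By Eq.~\eqref{Ntail} we may replace $\cN$ with $\cN_{64M}$. The term
$2\kappa\partial_s\mu_{64M}$ is $O(M^{2a})$ in $H^{1/4}$, so it is negligible at these
frequencies. Also $(1-P_J)(\mu_{64M}-4\kappa^2)$ is $O(M^{2a}J^{a-0.45})$ in
$H^{0.55}$, a space of multipliers on $H^{-a}$. Its product with $\kappa_s$
contributes $O(M^{4a-0.1125})$. What remains is
$V\kappa_s=-\frac i2VZ+\frac i2V\overline Z$.

In $V\overline Z$, discard the tail of $L^{-1}$ beyond $J$. The terms that come from
$\overline Z^2$ and from $L^{-1}\kappa^4-4\kappa^2$ have phases $\gtrsim M^2$, and
Lemma~\ref{lem:osc} applies. For the latter we use that the coefficients of
$P_J(L^{-1}\kappa^4-4\kappa^2)$ are $O(J^{1/2})$ in $C_t^{1/4}\ell^1$.
The terms that come from $Z^2$ have phase
\[
\tfrac12\bigl((n-m)^2-(n'-m')^2+j^2-j'^2\bigr).
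\]
Its modulus is $\gtrsim M$ unless $n'-m'=\pm(n-m)$, and the two signs contribute equally.
\end{proof}

\begin{lemma}\label{lem:mass}
Let $\chi$ be an even Fourier multiplier supported in $M/4\le|n|\le4M$, with
$0\le\chi\le1$ and Lipschitz constant $O(1/M)$. Then $\|\chi Z\|^2$ changes by
$O(M^{-1/12})$ on $[0,T]$.

Suppose in addition that the part of $Z$ within distance $2J$ of the support of
$\chi$ is $O(M^{-1/25})$. Then $\|\chi Y\|^2$ changes by $O(M^{-1/30}\cY^2)$ on $I$.
\end{lemma}

\begin{proof}
Differentiate $\|\chi(z-\int{\cal E})\|^2$. Up to $O(M^{3a-1/10})$, the result is
twice the pairing of $\chi^2z$ with the main terms of Eq.~\eqref{res}. Since $V$ is
real and $L^{-1}$ is self-adjoint, symmetrization replaces $\chi^2(n)$ by
$\frac12(\chi^2(n)-\chi^2(n'))$ with $|n-n'|\le J$. The pairing is thus
$O(M^{4a}J/M)$.

In the linearized equation, the term $VY$ is treated in the same way. Each other
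main term contains a factor $\hat Z$ at distance at most $2J$ from the support
of $\chi$.
\end{proof}

\section{A Chain of Pendula}\label{sec:chain}

\subsection{The initial data}

Let $j_k=4$ for even $k$ and $j_k=6$ for odd $k$, and set
\[
\eta_k=e^{-k^3},\qquad G_k=\eta_k^{-3},\qquad \omega_k=\tfrac12(1+g_{j_k})G_k,\qquad T_k=3^k\eta_k^2 .
\]
Starting from a large $N_1$, choose even integers $N_k$ so that
\begin{equation}\label{tuning}
(N_{k+1}+j_{k+1})^2-N_{k+1}^2=\Omega_k+O(1),\qquad \Omega_k:=N_k^2+(N_k+j_k)^2-2\omega_k .
\end{equation}
Then $j_{k+1}N_{k+1}/N_k^2\to1$ and $\log N_k\asymp2^k$. For large $k$, each of
\[
C^k,\qquad\eta_{k-1}/\eta_k,\qquad1/\eta_k,\qquad N_k
\]
is smaller than any fixed positive power of the next. We use this without comment.

Let $\cal P$ be the set of powers of two, $n\ge64$, whose distance from every $N_k$
exceeds $100$. Define
\begin{align*}
v_{\rm bg}&=\sin8s+\sin12s+\sum_{n\in{\cal P}}n^{-1/10}\bigl(\sin ns+\sin(n+2)s\bigr),\\
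v_k^\psi&=2G_k^{1/2}\bigl(\sin(N_ks-\psi/4)+\sin((N_k+j_k)s+\psi/4)\bigr).
\end{align*}
The velocity in Theorem~\ref{thm:ill} is $v=v_{\rm bg}+\sum_{k\ge k_0}v_k^0$, with
$k_0$ large.

To approximate it, take $k_1>k_0$ and restrict $\cal P$ to $n\le N_{k_1}$.
We consider the following smooth solutions, all with $\theta(s,0)=s$.
\begin{itemize}
\item The {\em tilted solution} has
$\theta_t(0)=v_{\rm bg}+\sum_{k_0\le l<k_1}v_l^0+v_{k_1}^\pi$.
\item The {\em reference solution of height $k$}, for $k_0\le k<k_1$, has
$\theta_t(0)=v_{\rm bg}+\sum_{k_0\le l\le k}v_l^0$. It is symmetric.
\end{itemize}
No constant below depends on $k_0$, $k$ or $k_1$. An exponent $c\pm$ stands for
$c\pm\varepsilon$ with $\varepsilon>0$ arbitrary, and constants may depend on
$\varepsilon$. Only finitely many values of $\varepsilon$ are needed, and $k_0$ is
chosen large after them.

The {\em block} $\cB_k$ is the set $||n|-N_k|\le N_k/100$, and its {\em core} is the
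set $||n|-N_k|\le N_k/400$. A block is {\em occupied} if the data contain
$v_k^0$ or $v_k^\pi$. We write $Z_k,z_k,Y_k,y_k$ for the projections onto $\cB_k$.

\begin{lemma}\label{lem:apriori}
These solutions exist on a common interval $[0,T]$, on which $Z$ is bounded in
$H^{-a}$ for every $a>0$, and $\|Z_k\|^2\lesssim G_k$. The part of $Z$ at frequencies
$|n|\ge M$ outside the occupied cores is $O(M^{-1/25})$ in $L^2$.
\end{lemma}

\begin{proof}
The data are bounded in every $H^{-a}$. Suppose that $\|Z\|_{-b}\le R$ on $[0,t]$.
Using Eq.~\eqref{slow} below a frequency $M_0$ and Lemma~\ref{lem:mass} above it, we get
\[
\|Z(t)\|_{-b}^2\le C\|Z(0)\|_{-b}^2+C_R\bigl(M_0^{6b}t+M_0^{-1/12}\bigr).
\]
Choose $R$, then $M_0$, then $T$, and apply a continuity argument. The remaining
bounds follow from Lemma~\ref{lem:mass}; for the last one, take $\chi$ to vanish at
the frequencies of the $v_k^\psi$ in the data. That lemma also gives
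$\|Z(t)\|\lesssim1+\|Z(0)\|$, so the solutions stay smooth.
\end{proof}

\begin{lemma}\label{lem:small}
For small $t$ we have $\sum_{j,j'}|L^{-1}(j,j')-g_j\delta_{jj'}|\lesssim t^{1-}$.
If $\{j,j'\}=\{4,6\}$, then up to errors $O(t^{2-})$,
\begin{gather*}
L^{-1}(\pm j,\mp j)=-2jg_j^2\,t,\qquad L^{-1}(\pm j,\mp j')=0,\\
L^{-1}(\pm j,\pm j')=-g_4g_6\,w(t).
\end{gather*}
Here $w$ is real and uniformly Lipschitz, $|w|\lesssim t^{11/10}$, and
$w\gtrsim t^{11/10}$ for $t\ge1/N_{k_1}$.
\end{lemma}

\begin{proof}
Since $\kappa(0)=1$, the part of $\kappa-1$ at frequencies $\asymp M$ is
$\lesssim M^{0+}\min(M^{-1},Mt)$. Thus $\|\kappa-1\|\lesssim t^{1/2-}$,
$\|U\|_{L^1}\lesssim t^{1/2-}$ and $\|U\|_{-1}\lesssim t^{1-}$. The first claim
follows from Eq.~\eqref{kernel}. For fixed $j,j'$ we also get
$u(j,j')=-\hat U(j-j')+O(t^{2-})$.

Let $\kappa^{\rm lin}$ be the curvature corresponding to $e^{it\partial_s^2}Z(0)$.
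A term $\sin(ns+\vartheta)$ in the data contributes
$n^{-1}\sin(n^2t)\cos(ns+\vartheta)$ to it. By Eq.~\eqref{slow}, the dyadic bound
above holds for $\kappa-\kappa^{\rm lin}$ with an extra factor $t^{1-}$. A fixed
Fourier coefficient of $U$ can therefore be computed from $\kappa^{\rm lin}$, with
error $O(t^{2-})$. To this accuracy $\hat U(8)=8t$, $\hat U(12)=12t$,
$\hat U(10)=0$, and
\[
\hat U(2)=w(t):=\frac12\sum_{n\in{\cal P}}n^{-1/5}\,\frac{\sin(n^2t)\sin((n+2)^2t)}{n(n+2)} .
\]
The terms with $n^2t\le1$ are positive, and their sum is $\asymp t^{11/10}$ when
$t\ge1/N_{k_1}$. The absolute values of all terms sum to $O(t^{11/10})$. Each
numerator is at least $-Cnt$, so the negative terms sum to $O(t^{8/5})$.
\end{proof}

\subsection{The equation for one block}

In this subsection $\cB_k$ is occupied, $N=N_k$, and $J=N^{1/4}$. We define three
maps on $\ell^2(\cB_k)$. The sum in Eq.~\eqref{res}, including the factor
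$\frac i2e^{in^2t}$ and restricted to $\cB_k$, equals $\cD(z_k)+\cQ_t(z_k)$. Here
\[
\cD(f)(n)=\frac i2\sum_{|n+m|\le J}g_{n+m}|f(m)|^2f(n),
\]
and $\cQ_t$ is the cubic map with kernel $L^{-1}(j,j')-g_j\delta_{jj'}$. Its trilinear
norm is $\lesssim t^{1-}$. The third map is the skew-adjoint matrix $\cS_t$ whose
entries vanish unless $n-n'=\pm j_k$, and are given for $|n|>|n'|$ by
\begin{equation}\label{S}
\cS_t(n,n')=-\frac i4\sum L^{-1}(n-n',n_1+n_2)\,z(n_1)z(n_2)\,e^{i(n^2-n'^2-n_1^2-n_2^2)t}.
\end{equation}
This sum runs over those $n_1,n_2\in\cB_{k-1}$ for which both $n_1+n_2$ and the
phase have modulus at most $J$.

\begin{lemma}\label{lem:block}
There are a real $\Theta(t)=O(t^{1/2})$ and a function
$f=e^{i\Theta}z_k+O(N^{-1/100})$ such that $f(0)=z_k(0)$ and
\begin{equation}\label{block}
\dot f=\cD(f)+\cQ_t(f)+\cS_tf+O(N^{-1/100}).
\end{equation}
If $Z$ is odd, so is $f$. Given a variation and a time $t_1$, set
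$\cY(t)=\sup_{[t,t_1]}\|Y\|_{-a}$. For $t\le t_1$ there is a function
$h=e^{i\Theta}y_k+O(N^{0+}\cY)$, equal to $e^{i\Theta}y_k$ at $t_1$, such that
\begin{equation}\label{blocklin}
\dot h=\bigl(\cD'(f)+\cQ_t'(f)+\cS_t\bigr)h+O(N^{a/2+}\cY).
\end{equation}
\end{lemma}

\begin{proof}
Apply Lemma~\ref{lem:res} with $M=N$ and $n\in\cB_k$. If one of $n',m',m$ lies
outside $\cB_k$, then all three lie outside the cores, and such terms are negligible.

Consider next the terms $\hat V(j)\hat Z(n')$ with $j=n-n'\ne0$. Those that come from
$L^{-1}\kappa^4-4\kappa^2$ have phases $\gtrsim N$, and their integral is
$O(N^{1/8-1/5+3a})$. Among those that come from $\Re Z^2$, we discard the tail of
$L^{-1}$ beyond $J$. We also discard the terms with phase larger than $J$, whose
integral is $O(N^{5a-1/20})$. In the remaining terms,
\[
|n_1|,|n_2|=(1+o(1))\,|nj|^{1/2}=(1+o(1))\,N_{k-1}\Bigl(\frac{|n|\,|j|}{Nj_k}\Bigr)^{1/2}.
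\]
If $|j|\ne j_k$ or $n'\notin\cB_k$, then $n_1$ and $n_2$ both lie outside the cores.
Each of the two factors is then $O(N^{-1/50})$, and one of them survives in the
variation. The other terms form $\cS_tz_k$. Hence
\[
\dot z_k=-\tfrac i2\hat V(0)z_k+\cD(z_k)+\cQ_t(z_k)+\cS_tz_k+{\cal E},\qquad
\Bigl\|\int_I{\cal E}\Bigr\|\lesssim N^{-1/60},
\]
with variation.

Set $\Theta=\frac12\int_0^t\hat V(0)$ and $f=e^{i\Theta}(z_k-\int_0^t{\cal E})$.
Comparing $\mu_{64N}$ with $\mu_K$, $K=\min(64N,|I|^{-10})$, by
Eq.~\eqref{mutail}, we find $\int_I\hat V(0)=O(|I|^{1/2})$ with variation. Since also
$\hat V(0)=O(N^{2a})$, the claims about $f$ follow. Finally, set
\[
h=e^{i\Theta}\Bigl(y_k-\int_{t_1}^t\delta{\cal E}\Bigr)+\frac i2\Bigl(\int_{t_1}^t\delta\hat V(0)\Bigr)f .
\]
The three maps commute with multiplication by $e^{i\Theta}$. The variations of their
coefficients satisfy $\|\delta\cQ_t\|\lesssim\cY$ and
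$\|\delta\cS_t\|\lesssim N_{k-1}^{a+}\cY$. This gives Eq.~\eqref{blocklin}.
\end{proof}

Write $\eta=\eta_k$, $j=j_k$, and let a prime denote the derivative in $x=t/\eta^2$.
The {\em main modes} of $\cB_k$ are $(m_1,\dots,m_4)=(N,-N,N+j,-N-j)$.
We introduce coordinates $X=(A,\alpha,\xi)$, with $A,\alpha\in\R^4$, by
\begin{align*}
f(m_l)&=(-1)^l\,i\,G_k^{1/2}(1+\eta A_l)^{1/2}e^{i(\omega_kt+\alpha_l)},\\
f(n)&=(\eta G_k)^{1/2}\xi(n)\qquad\mbox{for the other $n\in\cB_k$}.
\end{align*}
Set $\be=(-1,1,1,-1)$ and $\psi_k=\be\cdot\alpha$. Initially $A=0$ and
$\xi=O(N^{-1/10})$. Also $\alpha=0$, except in the top block of the tilted
solution, where $\alpha=\pi\be/4$. We write $f^\perp$ for the part of $f$ with
$|n|-N\notin j\Z$.

\begin{lemma}\label{lem:pend}
For $0\le t\le T_{k-1}$ we have $\|f^\perp\|\le N^{-1/100}$,
$\|\xi\|\lesssim\eta^{1/2-}$ and $|A|\lesssim\eta^{0-}$. Up to a forcing term
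$O(N^{-1/100+})$,
\begin{equation}\label{system}
A'=-2jg_j^2\,x\sin\psi_k\;\be+E_1,\qquad\alpha'={\mathsf g}A+E_2,\qquad\xi'=i\,{\mathsf d}\,\xi+E_3 .
\end{equation}
Here $\mathsf g$ is a constant symmetric matrix with
${\mathsf g}\be=-\frac12(1-g_j)\be$, and ${\mathsf d}(A,\xi)$ is a real diagonal matrix.
On the region $|A|\le\eta^{-1/100}$, $\|\xi\|\le\eta^{1/4}$, the derivatives of
$\mathsf d$ are bounded, and the $E_i(x,X)$ and their $X$-derivatives are $O(\eta^{1/6})$.
\end{lemma}

\begin{proof}
We use induction on $k$. For $k=k_0$ the block $\cB_{k-1}$ is unoccupied, and $\cS_t$
is negligible by Lemma~\ref{lem:apriori}. For $k>k_0$, note that
$j_k\notin j_{k-1}\Z$. The terms of Eq.~\eqref{S} with $n_1+n_2=n-n'$ therefore contain a
factor $z_{k-1}^\perp$, and are negligible. By Lemma~\ref{lem:small},
$\|\cS_t\|\lesssim G_k\eta^{2-}$.

The map $\cD$ does not change moduli, and $\cS_t$ preserves the class of $|n|$
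modulo $j$. In $\cQ_t$ we have $|n|=|n'|+|m'|-|m|$. Hence
\[
\frac d{dt}\|f^\perp\|\lesssim G_k\eta^{2-}\|f^\perp\|+N^{-1/100}.
\]
Since $G_k\eta^{2-}T_{k-1}\lesssim\eta^{1-}$, this bounds $f^\perp$. Likewise, $\cQ_t$
and $\cS_t$ contribute $O(\eta^{1-})$ to $G_k^{-1/2}f'$, which bounds $\xi$ and $E_3$.

The contribution of $\cD$ to $\alpha_l'$ is $({\mathsf g}A)_l+O(\|\xi\|^2)$, where
${\mathsf g}_{ll'}=\frac12g_{m_l+m_{l'}}$ if $m_lm_{l'}<0$ and
${\mathsf g}_{ll'}=0$ otherwise. This gives the second equation.

The equation for $A$ carries an extra factor $\eta^{-1}$. Terms that contain $\xi$
are still $O(\eta^{1/2-})$, with their derivatives. Among the terms of $\cQ_t$ with four main
modes, only the exchange of the pairs $(m_1,m_4)$ and $(m_3,m_2)$ changes moduli.
It contributes
\[
\eta^{-2}\Re\bigl(iL^{-1}(j,-j)e^{-i\psi_k}\bigr)\prod_l(1+\eta A_l)^{1/2}\;\be
\]
to $A'$, and Lemma~\ref{lem:small} turns this into the stated main term.

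It remains to bound the entries of $\cS_t$ between main modes. If $n_1$ or $n_2$ is
not a main mode of $\cB_{k-1}$, we gain $\eta^{1-}$ by induction. If both are main
modes and $n_1+n_2=0$, the phase is $\asymp N_{k-1}$ by Eq.~\eqref{tuning}, so the term
is absent. Otherwise $n_1+n_2=\pm j_{k-1}$, and the entry of $L^{-1}$ is
$O(\eta^{11/5-})$. The total contribution to $A'$ is $O(\eta^{1/5-})$.

Integrating the first equation gives $|A|\lesssim1+x^2\lesssim\eta^{0-}$, so the solution
stays in the region.
\end{proof}

Set $p=\be\cdot{\mathsf g}A$ and $c_k^2=4jg_j^2(1-g_j)$. Then
\begin{equation}\label{pend}
\psi_k'=p+O(\eta^{1/6}),\qquad p'=c_k^2\,x\sin\psi_k+O(\eta^{1/6}).
\end{equation}
The components of $A$ and $\alpha$ orthogonal to $\be$ remain $O(\eta^{1/7})$.
Hence, in $L^2$ and for $t\le T_{k-1}$,
\begin{equation}\label{shape}
\frac{e^{-i\omega_kt}Z_k}{2G_k^{1/2}}=e^{-iN^2t}\sin\Bigl(Ns-\frac{\psi_k}4\Bigr)
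+e^{-i(N+j)^2t}\sin\Bigl((N+j)s+\frac{\psi_k}4\Bigr)+O(\eta^{1/7}).
\end{equation}

The {\em model system} is obtained from Eq.~\eqref{system} by dropping the $E_i$,
replacing $\sin\psi_k$ with $\psi_k$, and evaluating $\mathsf d$ along a given solution.
It splits into the Airy equation $\psi''=c_k^2x\psi$, a shear on the components
orthogonal to $\be$, and a unitary flow. Set
\[
\Gamma_k=\tfrac23c_kx^{3/2}=\tfrac23c_kG_kt^{3/2}.
\]
Write the propagator of the model system as ${\cal U}^++{\cal U}^0$, where
${\cal U}^+$ is the component along the growing Airy function and ${\cal U}^0$ contains
the decaying one. The Airy asymptotics show that on $0\le x,\tilde x\le3^k$,
\begin{equation}\label{dich}
\|{\cal U}^+(x,\tilde x)\|\le C^ke^{\Gamma_k(x)-\Gamma_k(\tilde x)},\quad
\|{\cal U}^0(x,\tilde x)\|\le C^k\bigl(1+e^{\Gamma_k(\tilde x)-\Gamma_k(x)}\bigr).
\end{equation}

\subsection{The linearized flow}

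\begin{lemma}\label{lem:lin}
Let $Y$ be a variation of the reference solution $Z$ of height $k$. Let
$0\le t\le t_1\le T_k$, and set $\sE(t)=e^{\Gamma_k(t_1)-\Gamma_k(t)}$.
\begin{enumerate}
\item[(a)] $\|Y(t)\|\lesssim N_k^{0+}\sE(t)\|Y(t_1)\|$.
\item[(b)] Suppose that $Y(t_1)$ is even, $Y(t_1)=\cos N_ks+O(N_k^{-1/2})$ in $L^2$, and
$\hat Z(N_k,t_1)\in i\R_+$. Then $\|Y-Y_k\|\lesssim N_k^{-b/3}\sE$. For $|q|\le N_k$,
\begin{equation}\label{reading}
\widehat{2Z_kY_k}(q)=\begin{cases}
\pm iG_k^{1/2}e^{-i\Omega_kt}\bigl(\Psi+O(\eta_k^{1/8}\sE)\bigr),&q=\pm j_k,\\
O(N_k^{-b/4}\sE),&q\notin j_k\Z,\\
O(G_k^{1/2}\eta_k^{1/2}\sE)&\mbox{otherwise}.
\end{cases}
\end{equation}
Here $\Psi''=c_k^2x\Psi$, with $\Psi=1$ and $\Psi'=0$ at $t=t_1$.
\end{enumerate}
\end{lemma}

\begin{proof}
By symmetry, $\psi_l\equiv0$ for $k_0\le l\le k$. The linearization of
Eq.~\eqref{system} for $\cB_l$ is thus the model system plus $O(\eta_l^{1/6})$.
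By Eq.~\eqref{dich} and Duhamel's formula, the two propagators differ on $[0,T_l]$ by
$O(\eta_l^{1/7}e^{|\Gamma_l(x)-\Gamma_l(\tilde x)|})$.

Fix $a\le b$ and set ${\cal M}=\sup_{t\le t_1}\cY/\sE$. Since
$\dot\Gamma_l\le\dot\Gamma_k$, Eq.~\eqref{blocklin} gives
\[
N_l^{-a}\|Y_l(t)\|\lesssim G_l^C\,\sE(t)\bigl(N_l^{-a}\|Y_l(t_1)\|+N_l^{-a/2+}{\cal M}\bigr).
\]
Outside the occupied blocks, use Lemma~\ref{lem:mass} above a frequency $M_0$, and the
variation of Eq.~\eqref{slow} below it. Altogether,
\[
{\cal M}\lesssim G_k^C\|Y(t_1)\|_{-a}+\bigl(N_{k_0}^{-a/3}+M_0^{-1/60}+M_0^{3a}T_k^{1/2}\bigr){\cal M}.
\]
Choosing first $M_0$ and then $k_0$ large, we obtain
$\cY\lesssim G_k^C\sE\|Y(t_1)\|_{-a}$. Now $\|Y_l\|\lesssim N_l^a\cY$, and
Lemma~\ref{lem:mass} controls the $L^2$ norm outside the occupied blocks up to
$O(\cY)$. As $a$ is arbitrary, (a) follows.

For (b), take $a=b$. Then $\cY\lesssim N_k^{-b+}\sE$, and the same two bounds give the
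claim about $Y-Y_k$. The forcing in Eq.~\eqref{blocklin} is $O(N_k^{-b/2+}\sE)$.
The argument used for $f^\perp$ gives $\|Y_k^\perp\|\lesssim N_k^{-b/3}\sE$, which proves
the second line of Eq.~\eqref{reading}.

In the coordinates $X$, the vector $G_k^{1/2}h(t_1)$ has
$\delta\alpha=(-\frac12,\frac12,0,0)$, $\delta A=0$ and $\delta\xi=0$, up to $O(\eta_k^{1-})$.
The model solution with these values has $\delta\xi=0$ and
\[
\delta\alpha_2+\delta\alpha_3=-(\delta\alpha_1+\delta\alpha_4)=\Psi/2,
\]
and it differs from $G_k^{1/2}h$ by $O(\eta_k^{1/7}\sE)$. Products that involve a mode
other than the main ones are therefore $O(G_k^{1/2}\eta_k^{1/2}\sE)$. Products of main
modes contribute only to $q=\pm j_k$ and $q=0$. In the first case they give the
first line of Eq.~\eqref{reading}. The coefficient at $q=0$ vanishes, because $Z_kY_k$ is odd.
\end{proof}

\section{Transmission along the Chain}\label{sec:comp}

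Fix $k_0\le k<k_1$. In this section $Z$ is the tilted solution, $Z^\circ$ is the
reference solution of height $k$, and
\[
N=N_{k+1},\quad\Gamma=\Gamma_k,\quad D=\theta-\theta^\circ,\quad
\gamma=b/10,\quad\sigma=\gamma/100 .
\]
We write $A\lessapprox A'$ for $A\lesssim N^{0+}A'$. For example,
$\|Z^\circ\|\lessapprox1$. By Eq.~\eqref{shape}, the argument of $\hat Z^\circ(N_k)$ turns
much faster than $\Gamma$ grows. We can therefore choose $t_*\in[\eta_k^2,T_k]$ with
\[
N^{2-\gamma}\le e^{\Gamma(t_*)}\le2N^{2-\gamma},\qquad\hat Z^\circ(N_k,t_*)\in i\R_+ .
\]
Set $\varrho(t)=N^{-4+\sigma}e^{\Gamma(t)}$. On $[0,t_*]$ we have
$N^{-4}\le N^{-\sigma}\varrho$ and $N_k^4\varrho\lesssim N^{\sigma-\gamma}$.

\subsection{Stability}

The next two lemmas assume, for some $t_1\le t_*$, that
\begin{equation}\label{boot}
\|D(t)\|_{-2}\le\varrho(t)\qquad(0\le t\le t_1).
\end{equation}

\begin{lemma}\label{lem:D}
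Let $D_*=\partial_s^{-2}\Im Z_{k+1}$. On $[0,t_1]$, and for $1\le M<N$,
\begin{gather}
\|P_M(Z-Z^\circ)\|\lessapprox M\varrho^{1/2}+M^4\varrho,\qquad
\|P_{N/2}(Z-Z^\circ)\|\lessapprox N^{-\gamma/2},\label{D1}\\
\|D-D_*\|\lessapprox N^{-\gamma/4}\varrho^{1/2},\qquad\|D\|\lessapprox N^{-\sigma/2}\varrho^{1/2},\label{D2}\\
\|D_t\|_{-2}\lessapprox\varrho^{1/2},\qquad\|D\|_{-1}\lessapprox\varrho^{3/4},\qquad
\|D\|_1\lessapprox\varrho^{1/4}\le N^{-1/2}.\label{D3}
\end{gather}
\end{lemma}

\begin{proof}
Let $\Delta=P_M(Z-Z^\circ)$ and $\tau=\min(\frac12M^{-2},M\varrho^{1/2})$.
By Eq.~\eqref{slow},
\[
\|\Delta(t')-\Delta(t)\|\le\tfrac12\|\Delta(t)\|+O(N^{0+}\tau)\qquad(|t-t'|\le\tau).
\]
If $t\le\tau$, use $\Delta(0)=0$. Otherwise, average over $t'\in[t-\tau,t]$. The average of
$\Re\Delta=P_MD_t$ is $O(M^2\varrho/\tau)$, and $\Im\Delta=O(M^4\varrho)$. This proves
the first bound. The second follows from it for frequencies up to $2N_k$, and from
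Lemma~\ref{lem:apriori} beyond.

Interpolation with Eq.~\eqref{boot} gives
$\|P_{N/2}D\|\lessapprox N^{-\gamma/4}\varrho^{1/2}$. By Lemma~\ref{lem:apriori}, the
higher frequencies of $D$ equal $D_*+O(N^{-2-1/25})$, and $\|D_*\|\lessapprox N^{-2}$.
This proves Eq.~\eqref{D2}. For $D_t$, use the first bound for dyadic
$M\le\varrho^{-1/4}$ and Lemma~\ref{lem:apriori} beyond. The last two bounds follow by
interpolation between $H^{-2}$ and $H^{2-a}$.
\end{proof}

\begin{lemma}\label{lem:tension}
If $\varphi$ is smooth and real, with $\|\varphi\|_2+\|\varphi_t\|\le e^{-\Gamma}$, then
\[
\Bigl|\int_0^{t_1}\la\lambda-\lambda^\circ,\varphi\sin D\ra\,dt\Bigr|\lessapprox N^{-4+\sigma/2}.
\]
If the spectrum of $\varphi$ lies in $\cB_k$, the bound improves to $N^{-4-\sigma}$.
\end{lemma}

\begin{proof}
Divide $[0,t_1]$ into $O(\log N)$ intervals $I$ on which $\Gamma$ varies by at most one.
On each, we treat $\varrho$ as constant and normalize
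$\|\varphi\|_2+\|\varphi_t\|\le1$. It suffices to bound the integral over $I$ by
$N^{-\sigma/2}\varrho$ in general, and by $N^{-\gamma/4}\varrho$ in the special case.

{\em Step 1: truncation.} Let $K_*\asymp N^{100}$ be $N$ times a power of two.
By Eq.~\eqref{mutail}, replacing $\mu,\mu^\circ$ with $\mu_{K_*},\mu^\circ_{K_*}$ costs
$O(N^{-10})$. The truncated tensions are $\lessapprox1$ in $L^\infty$. Replacing
$\sin D$ with $D$ then costs
$\lessapprox\|D\|_{L^\infty}\|D\|^2\lessapprox N^{-1/2}\varrho$.

{\em Step 2: space-time bounds.} The numbers $n_1+n_2$ and $n_1^2+n_2^2$ determine the
set $\{n_1,n_2\}$. By Plancherel's theorem, for $|m|\le1$ and constant sequences $c_1,c_2$,
\begin{equation}\label{Zyg}
\Bigl\|\sum m(n_1,n_2)c_1(n_1)c_2(n_2)e^{i(n_1+n_2)s-i(n_1^2+n_2^2)t}\Bigr\|_{L^2_{t,s}}\lesssim\|c_1\|\,\|c_2\| .
\end{equation}
By Minkowski's inequality this extends to time-dependent sequences, with the norm
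$\sup\|c\|+\int\|\dot c\|$. Mollify $P_{K_*}z$ and $P_{K_*}z^\circ$ in time at the scale
$N^{-1000}$. By Eq.~\eqref{slow} the change is negligible, and the mollified sequences
satisfy $\|\dot c\|\lessapprox1$. Hence $P_{K_*}Z$ and $P_{K_*}Z^\circ$ are $\lessapprox1$ in
$L^4_{t,s}$. Cutting $I$ into pieces of length at most $N^{-\gamma/2}$ and using
Eq.~\eqref{D1}, we also get
\begin{equation}\label{L4}
\|P_{N/2}(Z-Z^\circ)\|_{L^4_{t,s}}\lessapprox N^{-\gamma/4}.
\end{equation}
These bounds persist under bounded Fourier multipliers.

{\em Step 3: the local term.} We have
\[
\la\kappa^2-(\kappa^\circ)^2,\varphi D\ra=-\la(\varphi\kappa^\circ)_s,D^2\ra+\la\varphi D,D_s^2\ra .
\]
Frequencies above $K_*$ are negligible here, by Lemma~\ref{lem:apriori} and Sobolev's
inequality. The part of $D$ at frequencies $\asymp M\le K_*$ is $O(M^2\varrho)$ in
$L^2_{t,s}$ and $\lessapprox M^{-2}$ in $L^4_{t,s}$. The latter bound gains $N^{-\gamma/4}$
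for frequencies up to $N/2$. Interpolating and summing, we obtain
\[
\|D\|_{L^{8/3}_{t,s}}\lessapprox N^{-\gamma/8}\varrho^{1/2}+N^{-2}\lesssim N^{-\sigma/2}\varrho^{1/2},
\qquad\|D_s\|_{L^{16/5}_{t,s}}\lessapprox\varrho^{1/4}.
\]
By H\"older's inequality, the local term contributes
$\lessapprox N^{-\sigma/2}\varrho\,\sup_I\|\varphi\|_{C^1}$. In the special case,
$\|\varphi\|_{C^1}\lesssim N_k^{-1/2}$.

{\em Step 4: the nonlocal term.} Set $\zeta=(L^\circ)^{-1}(\varphi D)$, so that
$\|\zeta\|\lesssim\varrho$. Then $\la\mu_{K_*}-\mu_{K_*}^\circ,\varphi D\ra$ equals
\[
\bigl\la\zeta,\ \Re\bigl((P_{K_*}Z)^2-(P_{K_*}Z^\circ)^2\bigr)
+(\kappa^2-(\kappa^\circ)^2)(\kappa^2+(\kappa^\circ)^2-\mu_{K_*})\bigr\ra .
\]
By Eq.~\eqref{D3}, the last product contributes $\lessapprox N^{-1/2}\varrho$.
By Eq.~\eqref{L4}, the part $(P_{N/2}Z)^2-(P_{N/2}Z^\circ)^2$ contributes
$\lessapprox N^{-\gamma/4}\varrho$.

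There remain $F_K$ and $F_K^\circ$ for dyadic $K$ with $N/2\le K<K_*$. Insert the mollified
sequences and integrate by parts in time. This produces the multiplier
$(n_1^2+n_2^2)^{-1}\le K^{-2}$. When the derivative falls on $\zeta$ we use
Eq.~\eqref{Zyg}; for the other terms and the boundary terms we use Bernstein's
inequality. The result is
\[
\lessapprox N^{-3/2}\varrho+N^{-2}\sup_I\|\zeta_t\| .
\]
Since $\kappa^\circ_t=\Re Z^\circ_s$, Lemma~\ref{lem:D} gives
\[
\|\zeta_t\|\lessapprox\|\varphi_tD\|_{-2}+\|\varphi D_t\|_{-2}+\|D\|_{-1}\lessapprox\varrho^{1/2}.
\]
As $N^{-2}\le N^{-\sigma/2}\varrho^{1/2}$, the general bound follows.

In the special case, split $D$ at the frequency $4N_k$. By Eq.~\eqref{D1}, its lower part
contributes $\lessapprox N_k^2\varrho+N_k^{-1}\varrho^{1/2}$ to the first two norms.
Its upper part contributes
\[
\lesssim\|\hat\varphi_t\|_{\ell^1}\|D\|_{-2}+\|\hat\varphi\|_{\ell^1}\|D_t\|_{-2}
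\lessapprox N_k^{1/2}\varrho+N_k^{-3/2}\varrho^{1/2}.
\]
Thus $\|\zeta_t\|\lessapprox N^{-\gamma/4}\varrho^{1/2}$, as required.
\end{proof}

\begin{lemma}\label{lem:stab}
Eq.~\eqref{boot} holds with $t_1=t_*$.
\end{lemma}

\begin{proof}
Since $D(0)=0$, it suffices to improve Eq.~\eqref{boot} at $t_1$. Given a smooth real $\phi$
with $\|\phi\|_2=1$, let $\varphi$ be the variation of $\bu^\circ$ determined by
Eq.~\eqref{terminal}. Then $\|\rho\|_2+\|Y(t_1)\|\lessapprox1$. By
Lemma~\ref{lem:lin}(a) and Eq.~\eqref{nu},
\[
\|\varphi\|_2+\|\varphi_t\|+\|\nu\|_{L^\infty}\lessapprox e^{\Gamma(t_1)-\Gamma(t)}.
\]
At time zero $\bd=0$, and $D_t$ has only frequencies $|n|\ge N$. Therefore
\begin{equation}\label{W0}
|W(0)|\lessapprox N^{-4}\|Y(0)-Y_k(0)\| .
\end{equation}
Integrating Eq.~\eqref{Wdot}, and using Lemma~\ref{lem:tension} and Eq.~\eqref{D2}, we find
$|W(t_1)|\lessapprox N^{-\sigma/2}\varrho(t_1)$. By Eqs.~\eqref{Wend} and \eqref{D2},
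$\la D(t_1),\phi\ra$ obeys the same bound. Hence $\|D(t_1)\|_{-2}\le\varrho(t_1)/2$.
\end{proof}

\subsection{The push}

We say that {\em pendulum $l$ falls} if, for one choice of sign, the tilted solution satisfies
\begin{equation}\label{falls}
\pm\sin(\psi_l/2)\ge\begin{cases}-\eta_l^{1/20}&\mbox{on }[0,T_l],\\
6^{-l}\eta_l^{1/20}&\mbox{on }[T_l,T_{l-1}].\end{cases}
\end{equation}

\begin{lemma}\label{lem:push}
If pendulum $k+1$ falls, then $|z(N_k,t_*)+z(-N_k,t_*)|\ge N^{-2\gamma}$.
\end{lemma}

\begin{proof}
Use Eq.~\eqref{terminal} with $t_1=t_*$ and $\phi=N_k^{-2}\cos N_ks$. Then
$\|\rho\|_2\lessapprox N_k^{-1}$, and Lemma~\ref{lem:lin}(b) applies. Call a quantity
negligible if it is $\lessapprox N^{-4-\sigma}e^{\Gamma(t_*)}$.

By Eq.~\eqref{W0}, $W(0)$ is negligible. So is the integral of the first term in
Eq.~\eqref{Wdot}: apply Lemma~\ref{lem:tension} separately to the part of $\varphi$ in
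$\cB_k$ and to the rest, which is smaller by a factor $N_k^{-b/3}$. In the second term,
\[
\nu=(L^\circ)^{-1}\Re(2Z_k^\circ Y_k)+O(N_k^{-b/3+}\sE)\qquad\mbox{in }L^\infty .
\]
Indeed, the product of $Y_k$ with $P_{N_k/2}Z^\circ$ meets only the tail of
$(L^\circ)^{-1}$ beyond $N_k/4$, and the rest of $Z^\circ-Z_k^\circ$ is $O(N_k^{-1/25})$.
Together with Eq.~\eqref{D2}, this shows that up to negligible terms
\begin{equation}\label{main}
W(t_*)=-\int_0^{t_*}\bigl\la(L^\circ)^{-1}\Re(2Z_k^\circ Y_k),\tfrac12D_*^2\bigr\ra\,dt .
\end{equation}

Expand the integrand in the frequencies $n_1,n_2\in\cB_k$ and $n_3,n_4\in\cB_{k+1}$, and
discard the tail of $(L^\circ)^{-1}$ beyond $N^{1/4}$. The phases are
$\pm(n_1^2+n_2^2)\pm n_3^2\pm n_4^2$. To within three per cent,
\[
n_1^2+n_2^2=2Nj_{k+1},\qquad|n_3^2-n_4^2|=2N|n_3+n_4| .
\]
Since $n_3+n_4$ is even, the phase has modulus $\gtrsim N$ unless
$n_3+n_4=\pm j_{k+1}$. By Lemmas~\ref{lem:osc} and~\ref{lem:slow}, only the spatial
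frequencies $\pm j_{k+1}$ contribute to Eq.~\eqref{main}, up to negligible terms.

Write $\eta=\eta_k$. By Lemma~\ref{lem:small} and Eq.~\eqref{reading}, the component of the
first factor at these frequencies is
\[
G_k^{1/2}\Bigl(2g_4g_6\,w\,\Psi\cos(\Omega_kt)\sin(j_{k+1}s)+O(\eta^{11/5+1/9}\sE)\Bigr).
\]
By Eq.~\eqref{shape} for $\cB_{k+1}$, that of the second factor is
\[
G_{k+1}N^{-4}\Bigl((\cos\Omega't-\cos\Omega''t)\cos(j_{k+1}s+\psi_{k+1}/2)+O(\eta^{1/7})\Bigr).
\]
Here $\Omega''\asymp N^2$, and $\Omega'=\Omega_k+O(1)$ by Eq.~\eqref{tuning}. The functions
$w$, $e^{-\Gamma(t_*)}\Psi$ and $\psi_{k+1}$ have time derivatives $\lessapprox1$. After an
integration by parts we may thus replace
$\cos(\Omega_kt)(\cos\Omega't-\cos\Omega''t)$ with $\frac12$. This yields
\[
W(t_*)=\frac{g_4g_6G_k^{1/2}G_{k+1}}{2N^4}\Bigl(\int_0^{t_*}w\,\Psi\sin\frac{\psi_{k+1}}2\,dt
+O\bigl(\eta^{21/5+1/10}e^{\Gamma(t_*)}\bigr)\Bigr).
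\]

The function $\Psi$ is positive, and $\Psi\asymp\Psi(0)\gtrsim e^{\Gamma(t_*)}$ for
$t\le\eta^2$. By Eq.~\eqref{falls}, the integrand has a fixed sign on $[T_{k+1},t_*]$.
The interval $[\eta^2/2,\eta^2]$ alone contributes at least
\[
c\,6^{-k}\eta_{k+1}^{1/20}\,\eta^{21/5}\,\Psi(0)
\]
in modulus. This dominates the error term. It also dominates any contribution of the
opposite sign from $[0,T_{k+1}]$, because $T_{k+1}\le3^{k+1}e^{-6k^2}\eta^2$. Hence
$|W(t_*)|\gtrsim N^{-2-\gamma-}$.

By Eqs.~\eqref{Wend} and \eqref{D2}, $W(t_*)$ differs from $-\la D,\phi\ra$ by
$\lessapprox N_k^{-1}\varrho(t_*)$. Since $Z^\circ$ is odd,
$\la D,\phi\ra=-N_k^{-4}\la\Im Z,\cos N_ks\ra$. The claim follows from $N_k^4\asymp N^2$.
\end{proof}

\section{Proof of the Theorems}\label{sec:proof}

\subsection{Non-uniqueness}

\begin{lemma}\label{lem:fall}
Pendulum $k$ falls for every $k$ with $k_0<k\le k_1$.
\end{lemma}

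\begin{proof}
Write $\eta=\eta_k$, and for $x\ge1$ set
\[
H=\frac{p^2}{2c_k^2x}+\cos\psi_k-1\ \ge\ -2\sin^2(\psi_k/2).
\]
By Eq.~\eqref{pend}, as long as $t\le T_{k-1}$,
\begin{equation}\label{trap}
H(x)=H(1)-\int_1^x\frac{p^2}{2c_k^2\tilde x^2}\,d\tilde x+O(\eta^{1/7}).
\end{equation}
For $k=k_1$ we have $\psi_k=\pi+O(\eta^{1/6})$ and $p=O(\eta^{1/6})$ on $0\le x\le1$.
Thus $H\le-1$ afterwards, and the pendulum falls.

Let $k<k_1$, and assume that pendulum $k+1$ falls. We claim that $|\psi_k|$ reaches
$\eta^{1/20}$ at some $x\le3^k$. Suppose it does not.

Apply Lemmas~\ref{lem:D} and~\ref{lem:stab} with $k-1$ in place of $k$. On
$[0,T_k]\subset[0,\eta_{k-1}^2]$, the functions $\kappa$ and $Z_{k-1}$ differ from those
of a symmetric solution by $O(N_k^{-1/2})$ in $L^2$. Hence $\cQ_t$ and $\cS_t$ commute
with the reflection up to $O(N_k^{-1/2+})$. It follows that $\tilde f(n)=-f(-n)$ also
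solves Eq.~\eqref{block}. Let $\tilde X$ be its coordinates; its angle is $-\psi_k$.
The difference $\Delta=X-\tilde X$ vanishes at $x=0$, and solves the model system
with a forcing term
\[
O(\eta^{1/11})\|\Delta\|+O(N_k^{-1/150}).
\]
Integrate the ${\cal U}^0$ component forward from $0$, and the ${\cal U}^+$ component
backward from $3^k$. The weight $m(x)=N_k^{-1/150}+e^{\Gamma_k(x)-\Gamma_k(3^k)}$ is
increasing, while $me^{-\Gamma_k}$ is decreasing. So Eq.~\eqref{dich} gives
\[
\sup\|\Delta\|/m\le C^k\bigl(1+\eta^{1/11}\sup\|\Delta\|/m\bigr).
\]
At $t=t_*$ we have $\Gamma_k=O(2^k)$, whereas $\Gamma_k(3^k)\asymp3^{3k/2}$. Therefore
$|z(N_k,t_*)+z(-N_k,t_*)|\lesssim N_k^{-1/200}$. This contradicts
Lemma~\ref{lem:push} and proves the claim.

Let $x_1\le3^k$ be the first time at which $|\psi_k|=\eta^{1/20}$. On $[0,1]$ both $\psi_k$ and
$p$ are $O(\eta^{1/6})$. Thus $x_1>1$, $H(1)=O(\eta^{1/3})$, and
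$|\int_1^{x_1}p|\ge\frac12\eta^{1/20}$. By Eq.~\eqref{trap} and the Cauchy--Schwarz
inequality, $H\le-c\,27^{-k}\eta^{1/10}$ from $x_1$ on. There
$|\sin(\psi_k/2)|\ge6^{-k}\eta^{1/20}$, and by continuity the sign is constant.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:ill}]
Let $k_1\to\infty$. By Lemma~\ref{lem:apriori}, Eq.~\eqref{slow} and the
Arzel\`a--Ascoli theorem, a subsequence of the tilted solutions $Z$ converges in
$C([0,T];H^{-a})$ for all $a>0$. Since $\theta=s+\int_0^t\Re Z$, the pairs $(\bu,\bu_t)$
converge in $C([0,T];H^{r+2}\times H^r)$ for all $r<0$. The limit has the stated initial
data and conserves energy.

To see that it is a solution, set ${\bf p}=\partial_s^{-2}\bu_t$. For the smooth solutions
$\lambda\bu$ has mean zero, so ${\bf p}_t=-\bu_{ss}+\lambda\bu$. Taking the product with
$\bu$ gives
\[
\lambda=\partial_t(\bu\cdot{\bf p})-\bu_t\cdot{\bf p}-|\bu_s|^2 .
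\]
We may therefore pass to the limit in Eqs.~\eqref{product} and \eqref{EL}.

Recall that $\psi_k=(\alpha_2-\alpha_1)+(\alpha_3-\alpha_4)$. By Lemma~\ref{lem:fall}, the
even part of $Z_k(T_k)$ has norm at least $c\,G_k^{1/2}6^{-k}\eta_k^{1/20}\ge1$ for
$k_0<k\le k_1$. For each fixed $k$ this bound passes to the limit. So the limit is not
symmetric at any of the times $T_k$, $k>k_0$, and these times tend to zero.

Since $v$ is odd, the reflection of this solution is a second solution with the same data.
A third, which is symmetric, is obtained in the same way from the reference solutions of
height $k_1-1$.
\end{proof}

\subsection{Well-posedness}\label{sec:well}

We return to curves in $\R^3$, with $\kappa=|\bu_s|$ and $L=-\partial_s^2+\kappa^2$.
We use the following results of Burchard and Thomas
\cite[Lemmas 2.3, 3.3, 4.1 and Theorem 4.3]{BT}.
\begin{itemize}
\item For a closed curve, $L\ge1/4$.
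\item For $r\ge0$, data in a bounded subset of $H^{r+2}\times H^r$ have solutions on a
common interval $[0,T]$. They are recovered continuously from the initial frame and a
solution $(P,Q,\beta)\in C([0,T];H^r\times H^{r+1}\times\R)$ of the Hasimoto
transformed integral equations. The monodromies $\beta$ are uniformly bounded and
uniformly Lipschitz.
\item For a given such $\beta$, the equation for $(P,Q)$ has a unique solution. It depends
continuously on its initial value and on $\beta\in C([0,T])$.
\end{itemize}

\begin{proof}[Proof of Theorem~\ref{thm:well}]
Consider a solution in the uniqueness class. The product of Eq.~\eqref{EL} with $\bu$ is
defined in $H^{-2}$, and gives
\begin{equation}\label{ten}
L(\lambda+2\kappa^2)=|\bu_t|^2-|\bu_{ss}|^2+2\kappa^4 .
\end{equation}
Hence $\lambda\in C_tH^1$ and $\bu_{tt}\in C_tH^{-2}$, which justifies the computations below.

Let $\tilde\bu$ be a second solution with the same data, and set
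\begin{gather*}
\bd=\bu-\tilde\bu,\qquad\bm=\tfrac12(\bu+\tilde\bu),\qquad\ell=\lambda-\tilde\lambda,\\
E=\|\partial_s^{-1}\bd_t\|^2+\|\bd_s\|^2 .
\end{gather*}
Since $\bm\cdot\bd=0$, the function $f=\bm_t\cdot\bd$ equals $-\bm\cdot\bd_t$. It satisfies
$\|f\|\lesssim E^{1/2}$. From
$\lambda\bu-\tilde\lambda\tilde\bu=\frac12(\lambda+\tilde\lambda)\bd+\ell\bm$ we obtain
\[
\dot E=2\la\ell,f\ra+O(E).
\]
Subtracting the two copies of Eq.~\eqref{ten} gives, in $L^2$,
\[
\ell=2L^{-1}(\bm_t\cdot\bd_t-\bm_{ss}\cdot\bd_{ss})+O(E^{1/2}).
\]
Now $\bm_{tt}=-\bm_{ssss}+{\bf h}_{ss}$ with $\bf h$ bounded in $H^1$. Therefore
\[
\bm_t\cdot\bd_t-\bm_{ss}\cdot\bd_{ss}=f_t+(\bm_{ss}\cdot\bd)_{ss}-2(\bm_{ss}\cdot\bd_s)_s-{\bf h}_{ss}\cdot\bd ,
\]
and the last three terms are $O(E^{1/2})$ in $H^{-2}$. Thus
$\ell=2L^{-1}f_t+O(E^{1/2})$ in $L^2$. Since $\partial_t\kappa^2$ is bounded in $H^{-1}$,
\[
\la\ell,f\ra=\frac d{dt}\la f,L^{-1}f\ra+O(E).
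\]
The new term is of lower order:
\[
\la f,L^{-1}f\ra\lesssim\|f\|_{L^1}^2\lesssim\|\bd\|^2\le\|\partial_s^{-1}\bd\|\,\|\bd_s\| .
\]
For large $C$, the quantity $\tilde E=E-2\la f,L^{-1}f\ra+C\|\partial_s^{-1}\bd\|^2$ is
therefore comparable to $E$, and $d\tilde E/dt\lesssim\tilde E$. Gronwall's inequality
gives $\bd=0$.

Existence was quoted above, so only continuous dependence remains. Take a convergent
sequence of data. Every subsequence has a further subsequence along which the initial
frames converge and the monodromies converge uniformly. Along it, $(P,Q)$ converges in
$C([0,T];H^r\times H^{r+1})$. Hence $(\bu,\bu_t)$ converges in
$C([0,T];H^{r+2}\times H^r)$ to a solution with the limiting data. By uniqueness, the
whole sequence converges.
\end{proof}

\begin{thebibliography}{99}
\bibitem{BT} A. Burchard and L. E. Thomas, On the Cauchy problem for a dynamical Euler's
elastica, {\em Comm. Partial Differential Equations} 28 (2003), 271--300;
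arXiv:math/0202278.
\bibitem{CM} R. E. Caflisch and J. H. Maddocks, Nonlinear dynamical theory of the elastica,
{\em Proc. Roy. Soc. Edinburgh Sect. A} 99 (1984), 1--23.
\bibitem{CDP} A. Cheskidov, M. Dai and S. Palasek, Instantaneous Type I blow-up and
non-uniqueness of smooth solutions of the Navier--Stokes equations, arXiv:2511.09556.
\bibitem{Ch} M. Christ, Nonuniqueness of weak solutions of the nonlinear Schr\"odinger
equation, preprint (2005).
\bibitem{CP} M. P. Coiculescu and S. Palasek, Non-uniqueness of smooth solutions of the
Navier--Stokes equations from critical data, arXiv:2503.14699.
\bibitem{Da} C. M. Dafermos, The second law of thermodynamics and stability,
{\em Arch. Rational Mech. Anal.} 70 (1979), 167--179.
\bibitem{GG} M. Ghisi and M. Gobbino, Billiards, refraction, and blow-up for Kirchhoff
equations, arXiv:2609.14502.
\bibitem{GMPR} N. Gismondi, K. Ma, M. Pathak and A. F. Radu, Non-unique solutions to the
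periodic gKdV equation, arXiv:2606.06916.
\bibitem{GO} Z. Guo and T. Oh, Non-existence of solutions for the periodic cubic NLS below
$L^2$, {\em Int. Math. Res. Not.} (2018), 1656--1729.
\bibitem{HQSZ} T. Y. Hou, X. Qin, P. Song and W. Zhang, A viscous cascade construction of
nonunique Leray--Hopf solutions to the unforced 3D Navier--Stokes equations,
arXiv:2611.06117.
\bibitem{IT} T. Iguchi and M. Takayama, Non-stationary motion of an inextensible closed
string, arXiv:2611.20814.
\bibitem{K1} N. Koiso, On motion of an elastic wire and singular perturbation of a
1-dimensional plate equation, {\em Osaka J. Math.} 37 (2000), 905--924.
\bibitem{K2} N. Koiso, On motion of an elastic wire in a Riemannian manifold and singular
perturbation, {\em Osaka J. Math.} 52 (2015), 453--473.
\bibitem{KS} N. Koiso and M. Sugimoto, Motion of elastic wire with thickness,
{\em Osaka J. Math.} 47 (2010), 787--815.
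\bibitem{P} S. Palasek, Non-uniqueness in the Leray--Hopf class for a dyadic Navier--Stokes
model, {\em Int. Math. Res. Not.} (2025).
\bibitem{Sh} J. Shatah, Normal forms and quadratic nonlinear Klein--Gordon equations,
{\em Comm. Pure Appl. Math.} 38 (1985), 685--696.
\bibitem{TT} H. Takaoka and Y. Tsutsumi, Well-posedness of the Cauchy problem for the
modified KdV equation with periodic boundary condition, {\em Int. Math. Res. Not.} (2004),
3009--3040.
\bibitem{Zy} A. Zygmund, On Fourier coefficients and transforms of functions of two
variables, {\em Studia Math.} 50 (1974), 189--201.
\end{thebibliography}

\end{document}
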